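# On the sharp onset of freezing in binary perceptrons at finite temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gibbs measure of a binary perceptron is frozen when a typical configuration outweighs all the others within an extensive Hamming distance. Using the replica method, Malatesta, Passalacqua and Zecchina predicted that this happens whenever a boundary-layer integral of the single-pattern weight diverges. Here we find the sharp criterion for a general class of positive continuous weights. We prove it in the quenched model, at any constraint density with positive min-entropy, without assuming replica symmetry. Divergence is not sufficient: what matters is the coefficient $a$ of a logarithmic divergence. The local free entropy at distance $d\ll N$ equals $[1-(\sqrt a-1)_+^2+o(1)]\,d\ln(N/d)$, so freezing sets in at $a=4$. The square-root loss therefore has a freezing transition at finite temperature, which we locate exactly in the symmetric perceptron. Finally, for the error-counting loss, we prove that a Gibbs sample becomes a local minimum at $\beta_*=(2\sqrt2\,\pi/\alpha)^{1/2}\sqrt{\ln N}/N^{1/4}$, and becomes stable against $d$ flips at $d^{1/4}\beta_*$.

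## I. Introduction

Typical solutions of a binary perceptron are isolated. This picture originates in replica computations [1,2]. It was proved first for the symmetric model of [3], in [4,5], and recently by Gong and Li [6] for general hard constraints, including the asymmetric model. For a hard constraint, flipping $d$ of the $N$ spins costs order $\sqrt{Nd}$ in log-probability. This overwhelms the entropy $d\ln(N/d)$, so freezing occurs at every density.

At positive temperature the two terms can compete, and the outcome depends on the loss. Horner [7] studied several losses by dynamical mean-field theory, and Straziota et al. [8] used potentials to avoid freezing in sampling. Malatesta, Passalacqua and Zecchina [9] unified these observations through the one-step replica-symmetry-breaking (1RSB) equations. They argued that freezing is equivalent to the divergence of an integral $\mathcal B_{\mathcal K}$, which singles out the exponent $1/2$ among power-law losses. The same exponent had appeared in Uezu's replica study of learning from a noisy teacher [10]. For the error-counting loss, Ref. [9] also proposed the heuristic finite-size scaling $\beta_d\sim\sqrt{\ln N}/N^{1/4}$.

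In this work we sharpen both predictions and prove the sharpened statements. The usual route, a comparison with the planted model [11,4,5], needs the quenched and annealed free entropies to agree, which is not expected in the asymmetric perceptron. The correlation inequality of [6] is formulated for weights with values in $\{0,1\}$. We show instead that the quenched model is close to the planted one *along any single sparse direction of the disorder*, even when the two are globally far apart.

The models are defined in Sec. II. In Sec. III we state the criterion and apply it to several losses. In Sec. IV we turn to the error-counting loss. The proofs are in the appendices.

## II. Models and local free entropy

We work in the storage setting. Let $X$ be a $P\times N$ matrix of independent standard Gaussians, with $P=\lfloor\alpha N\rfloor$. A configuration $w\in\{\pm1\}^N$ has stabilities $h^\mu(w)=(Xw)_\mu/\sqrt N$ and Gibbs probability
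$$
\nu(w)=\frac1Z\prod_{\mu=1}^P\mathcal K(h^\mu(w)).
$$
We write $g$ for a standard Gaussian variable and $\varphi$ for its density. Probabilities refer to the joint draw of $X$ and $w\sim\nu$, and "w.h.p." means with probability tending to one as $N\to\infty$.

The neighbourhood of $w$ is described by the Franz–Parisi local free entropy [12],
$$
S_d=\ln\sum_{w':\,d_H(w,w')=d}\frac{\nu(w')}{\nu(w)},\qquad L=\ln\frac Nd .
$$
We call the measure *frozen* if, for some $\delta_0>0$, the sum $\sum_{1\le d\le\delta_0N}e^{S_d}$ tends to zero in probability. For hard constraints this is the isolation property of [4–6].

We make two assumptions.

**(W)** $\mathcal K=e^U$, where $U\le0$ is locally absolutely continuous and
$$|U'(x)|\le C\,[1+\operatorname{dist}(x)^{\gamma-1}]$$
for some $\gamma\in(0,1]$. Here $\operatorname{dist}(x)$ is the distance to a finite nonempty set of *decision boundaries* $b$.

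**(E)** The min-entropy is extensive: $\liminf_N N^{-1}\,\mathbb E[-\ln\max_w\nu(w)]>0$.

Since $\mathcal K\le1$, condition (E) holds whenever the quenched free entropy is positive. By Jensen's inequality, $\alpha\,\mathbb E|U(g)|<\ln2$ is enough.

## III. A sharp criterion for freezing

Fix disjoint compact intervals $I_b$ centred at the boundaries, and let $\mathcal H(x,y)=\mathbb E\,\mathcal K(x+yg)$. The boundary-layer integral of [9], restricted to $I_b$, and its logarithmic coefficient are
$$
\mathcal B_{\mathcal K}(b,y)=\int_{I_b}\frac{[\partial_x\mathcal H(x,y)]^2}{\mathcal H(x,y)}\,dx,\qquad 
J_b=\lim_{y\to0}\frac{\mathcal B_{\mathcal K}(b,y)}{\mathcal K(b)\ln(1/y)}\in[0,\infty].
$$
We also need the density of stabilities at the boundary. Set
$$
p_b(r)=\frac{\#\{\mu:|h^\mu(w)-b|\le r\}}{2rP},\qquad p_b=p_b(N^{-1/2}),\qquad a=\alpha\sum_bJ_b\,p_b .
$$

**Theorem 1.** *Assume (W), (E) and the existence of the limits $J_b$. Then w.h.p. $\mathcal K(b)\varphi(b)-o(1)\le p_b\le C$ for every $b$, and the following hold.*

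*(i) Suppose that all $J_b$ are finite. For every sequence $1\le d=o(N)$,*
$$
\frac{S_d}{d\ln(N/d)}-F(a)\to0\quad\text{in probability},\qquad 
F(a)=\begin{cases}1,&a\le1,\\ 2\sqrt a-a,&a\ge1.\end{cases}\tag{1}
$$
*Moreover, for every $\varepsilon>0$ there is $\delta_0>0$ such that w.h.p. $S_d\le(F(a)+\varepsilon)\,dL$ for all $1\le d\le\delta_0N$.*

*(ii) Suppose that some $J_b$ is infinite. For every $A>0$ there is $\delta_0>0$ such that w.h.p. $S_d\le-A\,dL$ for all $1\le d\le\delta_0N$.*

*In particular, the measure is frozen if $a\ge4+\varepsilon$ w.h.p., and it is not frozen if $a\le4-\varepsilon$ w.h.p.*

Because the sequence $d$ is arbitrary, (1) also holds for $d=\lfloor\delta N\rfloor$ with $N\to\infty$ followed by $\delta\to0$. For $a<4$, a ball of extensive radius is thus exponentially heavier than its centre.

For $a>4$ the dynamics is trapped. A single-flip Markov chain with stationary law $\nu$, started at $w$, lies in a set $A$ at any given time with probability at most $\nu(A)/\nu(w)$. It therefore needs time $e^{cN}$ to reach distance $\lfloor\delta_0N\rfloor$.

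Formula (1) has a simple interpretation. Flipping $d$ spins changes the log-weight by a nearly Gaussian amount, with mean $-a\,dL$ and variance $2a\,dL$. There are about $e^{dL}$ such flips, and $F$ is the free entropy of the corresponding random energy model [13]:
$$
F(a)=\max_{0\le z\le1}\big[1-z^2-a+2\sqrt a\,z\big].\tag{2}
$$

We now apply the criterion to three families of weights.

1. **Horner's weight away from the critical exponent.** Let $\mathcal K(x)=\exp[-\beta(-x)_+^\gamma]$ with $\beta>0$, and assume (E). For $1/2<\gamma\le1$ we have $J_0=0$, so $S_d\sim dL$ and there is no freezing. For $0<\gamma<1/2$ we have $J_0=\infty$ and the measure is frozen. This proves the prediction of [9] in these ranges. In the frozen case Appendix C also gives the barrier, for $d=o(N)$:
$$
S_d=-(4^\gamma c_\gamma+o(1))\,\alpha\beta^2p_0\,N\,(d/N)^{\gamma+1/2},\qquad c_\gamma=\int\mathbb E\big[(x+g)_+^\gamma-x_+^\gamma\big]^2dx.\tag{3}
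$$

2. **Square-root loss, asymmetric perceptron.** At $\gamma=1/2$ one has $\mathcal B_{\mathcal K}(0,y)\sim(\beta^2/4)\ln(1/y)$, which diverges for every $\beta>0$, and $a=\alpha\beta^2p_0/4$. The upper bound on $p_0$ is uniform in $\beta\le1$. Hence, for every $\alpha$ and all small $\beta$, the measure is *not* frozen, although $\mathcal B_{\mathcal K}$ diverges. On the other hand, $p_0\ge(2\pi)^{-1/2}-o(1)$, so under (E) the measure is frozen once $\alpha\beta^2>16\sqrt{2\pi}$. Condition (E) holds for $\alpha\beta\le1$, so both phases occur at any $\alpha<1/(16\sqrt{2\pi})$.

3. **Square-root loss, symmetric perceptron.** Let $\mathcal K(x)=\exp[-\beta(|x|-\kappa)_+^{1/2}]$ and $2\alpha<\mathbb P(|g|\le\kappa)/\mathbb P(|g|>\kappa)$. For $\kappa=1$ this includes all $\alpha\le1$. Appendix B shows that (E) holds for every $\beta$ and that $p_{\pm\kappa}\to\varphi(\kappa)/\mathbb E\mathcal K(g)$. The measure is therefore unfrozen for $\beta<\beta_f$ and frozen for $\beta>\beta_f$, where $\beta_f$ is the unique solution of
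$$
\alpha\beta^2\varphi(\kappa)=8\,\mathbb E\exp\big[-\beta(|g|-\kappa)_+^{1/2}\big].\tag{4}
$$

The threshold $a=4$ can be reconciled with the replica picture by a heuristic remark, which the proofs do not use. Give $p_b$ its replica-symmetric value and set $y^2=1-q_1$. The two 1RSB equations of [9] then read $\hat q_1\simeq a\ln(1/y)$ and $\ln(1-q_1)\simeq-\hat q_1/2$. Their composition is $1-q_1\mapsto(1-q_1)^{a/4+o(1)}$. Thus $q_1=1$ is a fixed point for every $a>0$, but it is repulsive when $a<4$.

## IV. The finite-size freezing temperature

Consider now the error-counting weight $\mathcal K(x)=e^{-\beta\Theta(-x)}$. The scaling of $\beta_d$ in [9] was obtained by substituting $1-q_1\simeq1/N$ into the saddle-point equations. We give this scale a precise meaning and find the constant. Define
$$
\beta_*=\Big(\frac{2\sqrt2\,\pi}{\alpha}\Big)^{1/2}\frac{\sqrt{\ln N}}{N^{1/4}} .
$$

**Theorem 2.** *Fix $\alpha,\lambda>0$ and an integer $d\ge1$. Let $w$ be a Gibbs sample at $\beta=\lambda\beta_*$.*

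*(i) If $\lambda^4>d$, then w.h.p. every configuration at distance $d$ makes strictly more errors than $w$.*

*(ii) If $\lambda^4<d$, then w.h.p. the number of configurations at distance $d$ that make strictly fewer errors than $w$ is $N^{d-\lambda^2\sqrt d+o(1)}$.*

The probability that a Gibbs sample is a local minimum thus jumps from zero to one at $\beta_*$. Further transitions follow: when $\lambda^4$ is not an integer, the nearest configuration of lower loss is w.h.p. at distance exactly $\lceil\lambda^4\rceil$.

## V. Conclusions

For weights satisfying (W) and (E), freezing is decided by the coefficient of $\ln(1/y)$ in the boundary-layer integral. The same coefficient gives the leading order of the local free entropy, from a single flip up to small extensive distances. For the error-counting loss, stability builds up through a sequence of sharp transitions at $d^{1/4}\beta_*$.

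Theorem 1 does not decide the critical case $a=4$, and it does not cover weights that jump or vanish. We have not treated the teacher–student setting or the overlap gap thresholds of [9]. It also remains open whether local dynamics can relax in polynomial time when $0<a<4$.

## References

[1] W. Krauth and M. Mézard, J. Phys. France **50**, 3057 (1989).

[2] H. Huang and Y. Kabashima, Phys. Rev. E **90**, 052813 (2014).

[3] B. Aubin, W. Perkins and L. Zdeborová, J. Phys. A **52**, 294003 (2019).

[4] W. Perkins and C. Xu, *Frozen 1-RSB structure of the symmetric Ising perceptron*, arXiv:2102.05163.

[5] E. Abbe, S. Li and A. Sly, *Proof of the contiguity conjecture and lognormal limit for the symmetric perceptron*, FOCS 2021.

[6] S. Gong and S. Li, *Strong freezing in binary perceptron models*, arXiv:2610.06275.

[7] H. Horner, Z. Phys. B **86**, 291 (1992).

[8] D. Straziota, E. Demyanenko, C. Baldassi and C. Lucibello, *Generative diffusion for perceptron problems*, arXiv:2502.16292.

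[9] E. M. Malatesta, A. Passalacqua and R. Zecchina, *On the robustness of noisy solutions in non-convex neural networks*, arXiv:2607.27000.

[10] T. Uezu, arXiv:cond-mat/0106654.

[11] D. Achlioptas and A. Coja-Oghlan, *Algorithmic barriers from phase transitions*, FOCS 2008.

[12] S. Franz and G. Parisi, J. Phys. I France **5**, 1401 (1995).

[13] B. Derrida, Phys. Rev. B **24**, 2613 (1981).

[14] M. Talagrand, *Mean Field Models for Spin Glasses* (Springer, 2011).

[15] G. Pisier, in Lecture Notes in Math. **1206**, 167 (1986).

[16] D. Bakry and M. Ledoux, Invent. Math. **123**, 259 (1996).

[17] A. B. Cruzeiro, J. Funct. Anal. **54**, 193 (1983).

[18] W. F. Stout, *Almost Sure Convergence* (Academic Press, 1974), Sec. 5.2.

## Appendix A: Local planting

Constants $C,c>0$ may depend on $\alpha$ and $\mathcal K$, and may change from line to line. Gibbs averages are written $\langle\cdot\rangle$, and $R=w\cdot w'/N$ is the overlap. Integrating (W) gives
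$$
|U(x+z)-U(x)|\le C|z|\big[1+(|z|+\operatorname{dist}(x))^{\gamma-1}\big]\le C(|z|+|z|^\gamma).\tag{A1}
$$
In particular $1/\mathcal K(x)\le Ce^{C|x|}$.

Multiplying column $i$ of $X$ by $w_i$, we may take the Gibbs sample to be $\mathbf 1=(1,\dots,1)$. Put $h=X\mathbf 1/\sqrt N$. The matrix then has a law $Q$ with density $2^N\prod_\mu\mathcal K(h^\mu)/Z(X)$ relative to the Gaussian law $\mathbb P$. The *planted* law $\mathbb P^*$ has density proportional to $\prod_\mu\mathcal K(h^\mu)$.

A function invariant under sign changes of the columns has the same distribution under $Q$ and $\mathbb P$. For example, $\|X\|_{\rm op}\le C\sqrt N$ outside probability $e^{-N}$, and then $|h(w)|^2\le CN$ for every $w$.

### 1. A cavity bound

The first lemma is an instance of the cavity method [14].

**Lemma 1.** *For a set $\mathcal A$ of pairs of configurations and a function $f\ge0$,*
$$
\mathbb E\Big\langle 1_{\mathcal A}\prod_\mu\big[1+f(h^\mu(w),h^\mu(w'))\big]\Big\rangle\le e^{P\Gamma},\qquad
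\Gamma=\sup_{(w,w')\in\mathcal A,\ w''}\mathbb E\,\frac{f(h^1(w),h^1(w'))}{\mathcal K(h^1(w''))^2}.
$$

*Proof.* Expand the product over sets $\mathcal T$ of rows. Write each term as a ratio of averages $\langle\cdot\rangle_{\mathcal T}$ in the system with those rows deleted. In the numerator use $\mathcal K\le1$. For the denominator use Jensen's inequality, $\langle\prod_{\mathcal T}\mathcal K\rangle_{\mathcal T}^{-2}\le\langle\prod_{\mathcal T}\mathcal K^{-2}\rangle_{\mathcal T}$. The deleted rows are independent of each other and of $\langle\cdot\rangle_{\mathcal T}$, so the term has expectation at most $\Gamma^{|\mathcal T|}$. ∎

Conditioning $h^1(w'')$ on the arguments of $f$, and using $1/\mathcal K\le Ce^{C|x|}$, gives two bounds:

- If $f$ depends only on its first argument, then $\Gamma\le C\int f(x)e^{-x^2/3}dx$.
- If $\mathcal A=\{|R|\le1-c\}$, then $\Gamma\le C\iint f(x,x')e^{-(x^2+x'^2)/5}dx\,dx'$.

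### 2. Smoothing the partition function

Let $\mathcal K_s(x)=\mathbb E\mathcal K(\sqrt{1-s}\,x+\sqrt s\,g)$, and define $U_s$, $Z_s$, $\nu_s$ and $\langle\cdot\rangle_s$ accordingly. By (A1),
$$|U_s'(x)|\le C\,\mathbb E\big[e^{C|g|}\,|U'(\sqrt{1-s}\,x+\sqrt s\,g)|\big].$$
Together with (W) and (A1), this gives for $s\le1/2$
$$
|U_s(x)-U(x)|\le Cs^{\gamma/2}(1+|x|),\qquad \|U_s'\|_\infty^2\le Cs^{\gamma-1},\qquad \sup_x\int_x^{x+1}|U_s'|\le C.\tag{A2}
$$
Define $G_s(X)=\sum_\mu\langle|U_s'(h^\mu(w))|\rangle_s^2$. Then $|\nabla\ln Z_s|^2\le G_s$.

**Lemma 2.** *For $s\le c$ and $0\le\theta\le\theta_s:=cs^{1-\gamma}$,*
$$\mathbb E\,e^{\theta G_s}\le Ce^{C\theta N}.\tag{A3}$$
*For every $k\ge1$ and $1/N\le t\le c_k$,*
$$\mathbb E\,e^{k|\ln Z_t-\ln Z|}\le e^{C_ktN}.\tag{A4}$$

*Proof.* For any $\eta>0$, $U$ is uniformly within $\eta$ of a Lipschitz function. Hence $-\ln\max\nu$ is within $2\eta P$ of a $C_\eta\sqrt N$-Lipschitz function of $X$. Gaussian concentration, (E) and the first bound in (A2) now give $c_0>0$ such that, for each small $s$,
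$$\max\nu_s\le e^{-c_0N}\quad\text{outside probability }Ce^{-c_0N}.$$
On this event, counting the points of a Hamming ball shows that the complement of $\mathcal A=\{|R|\le1-c_1\}$ has $\nu_s^{\otimes2}$-mass at most $e^{-c_0N/2}$, for a small $c_1>0$.

Write $G_s=\langle Y\rangle_s$ with $Y=\sum_\mu|U_s'(h^\mu(w))\,U_s'(h^\mu(w'))|$. Choose the constant in $\theta_s$ so that $\theta\|U_s'\|_\infty^2\le\min(1,c_0/\alpha)$. Then $\theta Y\le c_0N$, so the exceptional event contributes $O(1)$ to (A3). Off that event, Jensen's inequality gives
$$e^{\theta G_s}\le C\big(1+\langle1_{\mathcal A}e^{\theta Y}\rangle_s\big).$$
Apply Lemma 1 to the weight $\mathcal K_s$ with $f=2\theta|U_s'(x)U_s'(x')|$. By (A2), $\Gamma\le C\theta$, which proves (A3).

For (A4), let $B$ be a matrix Brownian motion and $X_s=B_{1-s}/\sqrt{1-s}$. Each $X_s$ has law $\mathbb P$, and $Z_s(X_s)=\mathbb E[Z(B_1)\mid B_{1-s}]$. By Itô's formula,
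$$
\ln Z(X_0)-\ln Z_t(X_t)=I-\tfrac12[I],\qquad [I]\le2\int_0^tG_s(X_s)\,ds,
$$
where $I$ is a stochastic integral and $[I]$ is its quadratic variation.

We have $\int_0^tds/\theta_s=O(t^\gamma)$. Hölder's inequality in $s$, with weights proportional to $1/\theta_s$, and (A3) therefore give $\mathbb Ee^{k[I]}\le Ce^{CktN}$ for $t\le c_k$. Also $\mathbb Ee^{\pm kI}\le(\mathbb Ee^{2k^2[I]})^{1/2}$.

Finally, $X_0$ and $X_t$ have correlation $\cos\vartheta$ with $\vartheta^2\le Ct$. The Maurey–Pisier rotation argument [15] gives
$$
\mathbb Ee^{k|\ln Z_t(X_0)-\ln Z_t(X_t)|}\le2\,\mathbb Ee^{k^2\vartheta^2|\nabla\ln Z_t|^2/2}\le Ce^{Ck^2tN}.
$$
Hölder's inequality combines these bounds into (A4), since $tN\ge1$. ∎

### 3. Planting one direction

For a unit vector $v$, write $y=Xv$ and $X'=X-yv^{\mathsf T}$. Then $h=h'+\tau y$, where $h'=X'\mathbf 1/\sqrt N$ and $\tau=v\cdot\mathbf 1/\sqrt N$.

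**Proposition 3.** *Suppose $\|v\|_1^2\le n\le cN$. There is a law $Q_v$ under which, given $X'$, the $y^\mu$ are independent with densities $\pi_\mu(y)\propto\varphi(y)\mathcal K(h'^\mu+\tau y)$, and such that*
$$
\mathbb E_Q\exp\Big(k\Big|\ln\frac{dQ_v}{dQ}\Big|\Big)\le e^{C_kn}\qquad\text{for every }k\ge2\text{ with }n\le c_kN.\tag{A5}
$$

*Proof.* Put $t=n/N$ and $\Psi=\ln Z_t$. Let $\tilde Q$ have density proportional to $e^{-\Psi}$ relative to $\mathbb P^*$. Since $d\tilde Q/dQ=(Z/Z_t)/\mathbb E(Z/Z_t)$, (A4) gives (A5) with $\tilde Q$ in place of $Q_v$. Bounds of the form (A5), taken for all $k$, are transitive by the Cauchy–Schwarz inequality. It therefore suffices to compare $\tilde Q$ with a suitable $Q_v$.

Under $\mathbb P^*$, the conditional law of $y$ is $\prod\pi_\mu$. Write $y^\mu=T_\mu(z^\mu)$, where $T_\mu$ is the increasing map that transports $\varphi$ to $\pi_\mu$. We claim that $T_\mu'\le C$.

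By (A1), $U-U*\varphi$ and $(U*\varphi)''$ are bounded. As $\tau^2\le t$ is small, $\pi_\mu$ is within constant factors of a density $\pi_0$ with $(-\ln\pi_0)''\ge1/2$. Denote distribution functions by capital letters, and let $\mathcal I=\varphi\circ\Phi^{-1}$. The isoperimetric inequality of [16] gives $\pi_0\ge\mathcal I(\Pi_0)/\sqrt2$. The function $\mathcal I$ is concave, symmetric about $1/2$ and zero at $0$. It follows that $\pi_\mu\ge c\,\mathcal I(\Pi_\mu)$, which is the claim.

Adjoin an independent standard Gaussian vector $z'$. Let $\mathcal R_\vartheta$ rotate $(z,z')$ by the angle $\vartheta$ and fix $X'$. This flow preserves $\mathbb P^*$, so the image of $\tilde Q$ under $\mathcal R_\vartheta$ has density $e^{\Psi-\Psi\circ\mathcal R_{-\vartheta}}$ relative to $\tilde Q$.

Since $|w\cdot v|\le\sqrt n$ for every $w$, we have $|\partial\Psi/\partial y^\mu|\le\sqrt t\,\langle|U_t'(h^\mu(w))|\rangle_t$. Given $X$, the derivative $\dot\Psi$ along the flow is thus a centred Gaussian of variance at most $CtG_t$. By (A3) and (A4),
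$$\mathbb E_{\tilde Q}\,e^{\pi k|\dot\Psi|}\le e^{C_kn}.$$

We conclude with an argument of Cruzeiro [17]. Let
$$\Lambda=\sup_{|\vartheta|\le\pi/2}\mathbb E_{\tilde Q}\,e^{k|\Psi\circ\mathcal R_\vartheta-\Psi|},$$
which is finite because $\Psi$ is Lipschitz. Apply Jensen's inequality along the flow, change variables, and use Cauchy–Schwarz. For $k\ge2$ this gives
$$
\Lambda\le\sup_{|\vartheta|\le\pi/2}\mathbb E_{\tilde Q}\big[e^{\pi k|\dot\Psi|/2}\,e^{\Psi-\Psi\circ\mathcal R_{-\vartheta}}\big]\le\big(\mathbb E_{\tilde Q}e^{\pi k|\dot\Psi|}\big)^{1/2}\Lambda^{1/2}.
$$
Hence $\Lambda\le e^{C_kn}$.

Let $Q_v$ be the $X$-marginal of the image of $\tilde Q$ under $\mathcal R_{\pi/2}$. This rotation replaces $z$ by $z'$, so $Q_v$ has the required conditional law. Taking a marginal preserves the moment bounds, by Jensen's inequality. ∎

By Hölder's and Markov's inequalities, (A5) has two consequences:
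$$
Q(A)\le e^{C_kn}\,Q_v(A)^{1-1/k}\quad\text{for every event }A,\tag{A6}
$$
$$
\mathbb E_{Q_v}e^Y\le1\ \Longrightarrow\ Q(Y>M)\le e^{Cn-M/2}.\tag{A7}
$$
If $v\perp\mathbf 1$, then under $Q_v$ the vector $Xv$ is standard Gaussian and independent of $X'$, hence of $h$.

## Appendix B: The stabilities near a boundary

### 1. A local law

**Lemma 4.** *(a) W.h.p. $\mathcal K(b)\varphi(b)-o(1)\le p_b\le C$. For each small fixed $r$, w.h.p. $|p_b(r)-p_b|\le Cr^c$.*

*(b) Take a deterministic family of at most $N^2$ functions satisfying*
$$0\le f(x)\le C\big[1+x^2+(N^{-1/2}+\operatorname{dist}(x))^{2\gamma-2}\big].$$
*For every $\varepsilon>0$, w.h.p. all of them obey*
$$
\Big|\frac1P\sum_\mu f(h^\mu)-\sum_bp_b\int_{I_b}f\Big|\le\varepsilon\sum_b\int_{I_b}f+C_\varepsilon .
$$

*Proof.* Let $n_I$ be the number of stabilities in an interval $I$. Lemma 1 gives $\mathbb E\langle2^{n_I}\rangle\le e^{CP|I|}$, so $p_b\le C$ w.h.p. This constant depends on $\mathcal K$ only through the bound $1/\mathcal K\le Ce^{C|x|}$.

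*One scale.* Let $\eta=\gamma/4$ and $N^{-1/2}\le r\le r_0$, with $r_0$ small. Put $n=\lceil r^{2-\eta}N\rceil\ge N^{\eta/2}$. Apply Proposition 3 to the normalized indicator of $n$ coordinates, so that $\tau\asymp r^{1-\eta/2}$.

Under $Q_v$ and given $X'$, the $h^\mu$ are independent, with densities proportional to $\varphi((x-h'^\mu)/\tau)\mathcal K(x)$. If $|b-h'^\mu|\le\tau\ln(1/r)$, this density is constant on $[b-r,b+r]$ up to a factor $1+O(r^{\eta/4})$. Otherwise it is $O(r^{10})$ on that interval.

Let $f:[b-r,b+r]\to[0,1]$, extended by zero. A variable with values in $[0,1]$ satisfies $\ln\mathbb Ee^{\theta(f-\mathbb Ef)}\le\theta^2\mathbb Ef$ for $|\theta|\le1$. Use this in (A7), with $\theta=\pm r^{\eta/4}$ and $M$ a large multiple of $n$. Outside $Q$-probability $2e^{-n}$,
$$
\frac1P\sum_\mu f(h^\mu)=(1+O(r^{\eta/4}))\,\bar p\int f+O(r^{2-2\eta}),\tag{B1}
$$
where $\bar p$ is the average of the conditional densities at $b$. Taking $f=1$ shows that $\bar p$ may be replaced by $p_b(r)$.

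*All scales.* Taking for $f$ the indicator of $[b-r/2,b+r/2]$ gives
$$p_b(r/2)=(1+O(r^{\eta/4}))\,p_b(r)+O(r^{1-2\eta}).$$
The errors are summable over $r=2^jN^{-1/2}$, so $p_b(r)=p_b+O(r^{\eta/4})$ at these scales. By (B1), the same holds at any fixed small $r$.

For (b), split $f$ near each boundary into a central piece and dyadic shells, of radii $r\le r_\varepsilon$. The piece at scale $r$ is bounded by $Cr^{2\gamma-2}$. By (B1) it contributes a relative error $O(r^{\eta/4})$ and an additive error $O(r^{2\gamma-2\eta})$, which is summable. Elsewhere $f\le C_\varepsilon(1+x^2)$, and we use $|h|^2\le CN$. Each failure probability is $O(e^{-N^{\eta/2}})$, which permits the union bound.

*Lower bound on $p_b$.* Fix $I=[b-r,b+r]$, and let $Z^\theta$ be the partition function with weight $\mathcal Ke^{-\theta1_I}$. Deleting one row and bounding the denominator by $1$ gives
$$-\partial_\theta\mathbb E\ln Z^\theta\ge Pe^{-\theta}\int_I\mathcal K\varphi.$$
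Adding a row changes $\ln Z^\theta$ by an amount between $\langle U\rangle-\theta$ and $0$, where the average is taken without that row. The Efron–Stein inequality then gives $\operatorname{Var}\ln Z^\theta=O(N)$. Hence w.h.p.
$$
\langle e^{-\theta n_I}\rangle=\frac{Z^\theta}Z\le\exp\Big[-P(1-e^{-\theta})\int_I\mathcal K\varphi+o(N)\Big].
$$
For small fixed $\theta>0$, Markov's inequality yields $n_I\ge(1-\theta)P\int_I\mathcal K\varphi$ w.h.p. Now let $\theta,r\to0$. ∎

### 2. The symmetric model

Consider item 3 of Sec. III, and let $c_{\mathcal K}=\operatorname{Var}\mathcal K(g)/(\mathbb E\mathcal K(g))^2$. The hypothesis on $\alpha$ gives
$$\alpha c_{\mathcal K}\le\alpha\,\big(1/\mathbb E\mathcal K(g)-1\big)<1/2.$$
An even function has only even Hermite coefficients. Therefore $\mathbb EZ^2/(\mathbb EZ)^2\le\mathbb Ee^{Pc_{\mathcal K}R^2}\le C$, where $R$ is the overlap of two uniform configurations.

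The Paley–Zygmund inequality and $\operatorname{Var}\ln Z=O(N)$ give $\ln Z=\ln\mathbb EZ+O(\sqrt N)$, in mean and in probability. Since $\ln\mathbb EZ\ge N(\ln2-\frac12)$, condition (E) holds.

Since $dQ/d\mathbb P^*=\mathbb EZ/Z$, events that are exponentially unlikely under $\mathbb P^*$ are unlikely under $Q$. Under $\mathbb P^*$ the $h^\mu$ are independent with density $\mathcal K\varphi/\mathbb E\mathcal K(g)$. Lemma 4(a) now gives $p_b\to\mathcal K(b)\varphi(b)/\mathbb E\mathcal K(g)$. With $J_{\pm\kappa}=\beta^2/4$, the equation $a=4$ becomes (4).

## Appendix C: Computation of the local free entropy

Let $\delta=d/N\le\delta_0$, $\rho=1-2\delta$ and $\sigma=2\sqrt{\delta(1-\delta)}$. In this appendix $o(1)$ denotes an error that can be made arbitrarily small by decreasing $\delta_0$. Union bounds use $\binom Nd\le e^{d(L+1)}$, and the fact that $\sum_{d\le\delta_0N}e^{-c\,dL}\to0$ as $N\to\infty$ for every $c>0$.

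Flipping a set $D$ of $d$ spins sends $h$ to $\rho h+\sigma Xv_D$, where
$$
v_D=-\frac{\mathbf 1_D-\delta\mathbf 1}{\sqrt{d(1-\delta)}},\qquad |v_D|=1,\qquad v_D\perp\mathbf 1,\qquad \|v_D\|_1^2\le4d .
$$
The flip multiplies the Gibbs weight by a factor $W_D$, with
$$
\ln W_D=\sum_\mu\Delta\big(h^\mu,(Xv_D)_\mu\big),\qquad \Delta(x,y)=U(\rho x+\sigma y)-U(x).
$$
Define
$$m_j(x)=\mathbb E\,\Delta(x,g)^j,\qquad u(x)=\mathbb E\,g\Delta(x,g),\qquad \mathcal E_d=\sum_\mu m_2(h^\mu).$$

We use one moment bound repeatedly. If $|\xi(y)-\xi(0)|\le C\sigma^\gamma(1+|y|)$, then for fixed $\theta$ and small $\sigma$,
$$
\ln\mathbb Ee^{\theta(\xi(g)-\mathbb E\xi(g))}\le\theta^2\big(\operatorname{Var}\xi(g)+\sigma^4\big).\tag{C1}
$$
To see this, use $e^x\le1+x+x^2e^{|x|}/2$ and split the expectation at $|g|=\sigma^{-\gamma/2}$. Summed over rows, the last term is negligible, since $P\sigma^4=O(\delta d)$.

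### 1. Variance of a flip

**Lemma 5.** *W.h.p. the following holds for all $d\le\delta_0N$. If all $J_b$ are finite, then both $\mathcal E_d$ and $\sum_\mu u(h^\mu)^2$ equal $(2a+o(1))\,dL$. If some $J_b$ is infinite, then $dL/\mathcal E_d=o(1)$.*

*Proof.* Multiply $\mathcal K$ by a smooth compactly supported cutoff that equals $1$ near $I_b$ and vanishes near the other boundaries. Call the product $\mathcal K_b$, and set
$$E_b(y)=\int[\partial_x\mathbb E\mathcal K_b(x+yg)]^2dx.$$
The integrand is bounded away from $b$, and $\mathcal K$ is continuous. Hence $E_b(y)/\ln(1/y)\to\mathcal K(b)^2J_b$. Plancherel's identity gives
$$
\int\mathbb E[\mathcal K_b(x+\sigma g)-\mathcal K_b(x)]^2dx=2\int_0^{\sigma^2/2}E_b(\sqrt s)\,ds,\qquad
\int[\mathbb E\,g\mathcal K_b(x+\sigma g)]^2dx=\sigma^2E_b(\sigma).
$$
Divided by $\sigma^2\ln(1/\sigma)\sim2\delta L$, both expressions tend to $\mathcal K(b)^2J_b$.

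We now pass from $\mathcal K$ to $U$ in the space $L^2(I_b\times\mathbb R,\,dx\,\varphi(y)dy)$. By (A1), replacing $\rho x$ by $x$ in $\Delta$ causes an error of squared norm at most $C\sigma^4\int_0^1(\sigma^2+r)^{2\gamma-2}dr=O(\sigma^2)$.

If $|x-b|$ and $|\sigma y|$ are at most $r_\varepsilon$, the increment of $U$ equals that of $\mathcal K/\mathcal K(b)$ up to a factor $1\pm\varepsilon$. On the remaining region both increments have norm at most $C_\varepsilon\sigma$. Therefore $\int_{I_b}m_2/(\delta L)\to2J_b$. When $J_b$ is finite, the same holds for $\int_{I_b}u^2$, because projection onto the function $y$ is a contraction.

Finally, (A1) gives $u^2\le m_2\le C\sigma^2[1+x^2+(\sigma+\operatorname{dist}(x))^{2\gamma-2}]$. Apply Lemma 4 to the functions $m_2/\sigma^2$ and $u^2/\sigma^2$. ∎

### 2. Mean of a flip

**Lemma 6.** *W.h.p., for all $d\le\delta_0N$,*
$$\sum_\mu m_1(h^\mu)=-\tfrac12\mathcal E_d+o(1)\,(\mathcal E_d+dL).$$

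*Proof.* Fix a small $\theta>0$ and one set $D$ of each size $d$. Let $\Delta_\mu$ be the terms of $\ln W_D$. Define
$$
\psi(z)=z+z\tanh\frac z2=\frac{2z}{1+e^{-z}},\qquad \chi(z)=\min(\theta^2z^2,\,2\theta|z|),\qquad \xi_\pm=\pm\theta\psi-\chi .
$$

First plant the direction $v=\mathbf 1_D/\sqrt d$. The stabilities before and after the flip are $h'+\tau y$ and $h'-\tau y$. Under $Q_v$, given $X'$ and all $|y^\mu|$, the $\Delta_\mu$ are independent. Each takes two values $z$ and $-z$, with probabilities in the ratio $e^z:1$.

Thus $\psi(\Delta_\mu)$ has mean zero, and its two values differ by $2|z|$. Hoeffding's lemma and the bound $|\psi(z)|\le2|z|$ give $\mathbb E_{Q_v}\exp\sum_\mu\xi_\pm(\Delta_\mu)\le1$. By (A7), w.h.p. for all $d$,
$$
\sum_\mu\xi_\pm(\Delta_\mu)\le\theta^2dL .
$$

Next plant $v_D$. The functions $\xi_\pm$ are $C\theta$-Lipschitz. So (C1) and (A7) give, w.h.p. for all $d$,
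$$
\sum_\mu\xi_\pm(\Delta_\mu)\ge\sum_\mu\mathbb E_g\,\xi_\pm(\Delta(h^\mu,g))-C\theta^2\mathcal E_d-P\sigma^4-\theta^2dL .
$$
Combining the two inequalities and using $\chi(z)\le\theta^2z^2$, we obtain
$$\Big|\sum_\mu\mathbb E_g\,\psi(\Delta(h^\mu,g))\Big|\le C\theta\,(\mathcal E_d+dL).$$

It remains to use $|\psi(z)-z-z^2/2|\le z^2\min(1,z^2)$. For $x\in I_b$ we have $|\Delta|\le C\sigma^\gamma(1+|y|)$, so the expected error is at most $o(1)\,m_2(x)+\sigma^4$. For other $x$ it is at most $C\sigma^2(1+x^2)$, which sums to $O(d)$. Since $\theta$ is arbitrary, the lemma follows. ∎

### 3. Upper bounds

Apply (C1) with $\theta=\pm\varepsilon$, and (A7) with $M=8dL$. A union bound and Lemma 6 show that, w.h.p. for all $D$ with $1\le|D|\le\delta_0N$,
$$
\ln W_D=-\big(\tfrac12+O(\varepsilon)\big)\mathcal E_d+O(dL/\varepsilon).
$$
With Lemma 5, this proves Theorem 1(ii). For Horner's weight with $\gamma<1/2$, rescaling $x$ by $\sigma$ gives $\int_{I_0}m_2\sim c_\gamma\beta^2\sigma^{1+2\gamma}$. Lemma 4 then yields (3).

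Now let all $J_b$ be finite. The remainder $\Delta(x,y)-m_1(x)-u(x)y$ has variance at most $m_2(x)-u(x)^2$. By Lemma 5 these variances sum to $o(1)\,dL$. The same union bound, now with $\theta=\pm1/\varepsilon$, shows that the remainders sum to $O(\varepsilon\,dL)$ for every $D$.

Let $\hat u$ be the unit vector proportional to $(u(h^\mu))_\mu$, or a fixed unit vector if this vanishes. We conclude that w.h.p., for all $D$,
$$
\frac{\ln W_D}{dL}=-a+2\sqrt a\,\zeta_D+O(\varepsilon)(1+|\zeta_D|),\qquad \zeta_D=\frac{\hat u\cdot Xv_D}{\sqrt{2dL}}.\tag{C2}
$$

Under $Q_{v_D}$, the numerator of $\zeta_D$ is a standard Gaussian. Use (A6) with $k$ large, followed by Markov's inequality. W.h.p., for all $d\le\delta_0N$ and all $z$ in an $\varepsilon$-grid of $[0,2]$,
$$
\#\{D:|D|=d,\ |\zeta_D|\ge z\}\le e^{(1-z^2+\varepsilon)dL}.
$$
This count is zero when $z^2>1+\varepsilon$. Summing $W_D$ over the cells of the grid, and using (C2) and (2), gives $S_d\le(F(a)+O(\varepsilon))\,dL$.

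### 4. Lower bound

Fix a sequence $d=o(N)$, so that $L\to\infty$. Fix $z\ge0$ and $\varepsilon>0$ with $z^2+\varepsilon<1$. Let $x_i$ be the columns of $X$, and call $i$ *favourable* if $-\hat u\cdot x_i\ge z\sqrt{2L}$. We claim that w.h.p.
$$
\#\{i\text{ favourable}\}\ge Ne^{-(z^2+\varepsilon)L}.\tag{C3}
$$

Assume (C3) for the moment. Since $\binom md\ge(m/d)^d$, at least $e^{(1-z^2-\varepsilon)dL}$ sets $D$ consist of favourable indices. Since $|\hat u\cdot X\mathbf 1|\le CN$, each of them has $\zeta_D\ge z-o(1)$. Taking $z$ in a finite grid and using (C2) and (2) gives $S_d\ge(F(a)-O(\varepsilon))\,dL$.

To prove (C3), form $m=\lfloor N/q\rfloor$ disjoint groups of $q$ indices, where $q$ is a large constant. In group $j$ choose an index $i_j$, and let $\bar x_j$ be the average of the group's columns. Let $v_j$ be the unit vector proportional to $q^{-1}\mathbf 1_{\text{group }j}-e_{i_j}$. These vectors are orthonormal, are orthogonal to $\mathbf 1$, and satisfy $\|v_j\|_1\le2$. Moreover,
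$$
-x_{i_j}=\sqrt{1-1/q}\;Xv_j-\bar x_j .
$$

Let $\mathcal F_j$ be generated by $Xv_1,\dots,Xv_j$ and by the restriction of $X$ to $\{v_1,\dots,v_m\}^\perp$. Then $\hat u$ and all the $\bar x_j$ are $\mathcal F_0$-measurable. We have $\sum_j(\hat u\cdot\bar x_j)^2\le\|X\|_{\rm op}^2/q$. So w.h.p. at least half of the groups satisfy $|\hat u\cdot\bar x_j|\le C$, and we call those groups *regular*.

Take $z'$ slightly larger than $z$, and let $A_j=\{\hat u\cdot Xv_j\ge z'\sqrt{2L}\}\in\mathcal F_j$. For large $q$ and $L$, the event $A_j$ in a regular group makes $i_j$ favourable.

Under $Q_{v_j}$, given $X_j'=X-Xv_jv_j^{\mathsf T}$, the event $A_j$ has probability $\omega_0=e^{-(z'^2+o(1))L}$. Let $\ell_j$ be the conditional density of $Q$ relative to $Q_{v_j}$, given $X'_j$. By (A5) with $n=4$ and Cauchy–Schwarz, $\mathbb E_Q\ell_j^{-k}\le C_k$. Hölder's inequality gives
$$
\omega_0\le Q(A_j\mid X_j')^{1-1/k}\;\mathbb E_Q[\ell_j^{-k}\mid X_j']^{1/k}.
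$$
Outside an event $B_j$ of probability at most $C_k/L$, we therefore have
$$Q(A_j\mid X_j')\ge\omega_1:=(\omega_0^k/L)^{1/(k-1)}.$$

Since $\mathcal F_{j-1}\subset\sigma(X_j')$, it follows that $Q(A_j\mid\mathcal F_{j-1})\ge\omega_1[1-Q(B_j\mid\mathcal F_{j-1})]$. By Markov's inequality, w.h.p. $\sum_jQ(B_j\mid\mathcal F_{j-1})\le m/4$. The conditional probabilities of the $A_j$ over regular groups then sum to at least $\omega_1m/4$.

The process $\exp\sum_j[\frac12Q(A_j\mid\mathcal F_{j-1})-1_{A_j}]$, summed over regular groups, is a supermartingale. Hence at least $\omega_1m/16$ of these events occur, outside a further probability $e^{-\omega_1m/16}$. For $z'$ close to $z$ and $k$ large,
$$\omega_1m/16\ge Ne^{-(z^2+\varepsilon)L}\to\infty.$$
This proves (C3) and completes the proof of Theorem 1. ∎

## Appendix D: The error-counting loss

Here $U(x)=-\beta\Theta(-x)$ with $\beta=\lambda\beta_*\to0$, and $d$ is fixed. We keep the notation of Appendix C.

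### 1. Local planting for a small jump

We first check that Proposition 3 still holds for fixed $n$. Lemma 1 applies with uniform constants, and $\max\nu_s\le2^{-N}e^{\beta P}$ deterministically. Also $\|U_s'\|_\infty^2\le C\beta^2/s$ and $\int|U_s'|\le C$. So (A3) holds with $\theta_s=cs/\beta^2$.

Stop the martingale of Lemma 2 at $s_1=N^{-2}$. The smallness conditions in its proof hold for every fixed $k$, because $\int_{s_1}^tds/\theta_s=O(\beta^2\ln N)\to0$ and $t/\theta_t\to0$. This compares $Z_t$ with $Z_{s_1}$. Next, Jensen's inequality and Lemma 1, applied to $\mathcal K$ and to $\mathcal K_{s_1}$, give
$$
\mathbb E(Z_{s_1}/Z)^{\pm k}\le\exp\Big(C_kP\int|\mathcal K_{s_1}-\mathcal K|\Big)\le e^{C_kP\sqrt{s_1}}=O(1).
$$
Thus (A4) holds. The densities $\pi_\mu$ are within a factor $e^\beta$ of $\varphi$, so the proof of Proposition 3 goes through. Since $|\Delta|\le\beta\to0$, so do the proofs of (C1) and Lemma 6.

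### 2. A global comparison

Let $Z^{(j)}$ be the partition function of the first $j$ rows, and put $\mathcal D_j=\ln\mathbb EZ^{(j)}-\mathbb E\ln Z^{(j)}$. Then $\mathcal D_P$ is the relative entropy of $Q$ with respect to $\mathbb P^*$.

The weights that one pattern gives to two configurations have covariance $(1-e^{-\beta})^2\arcsin(R)/2\pi$. Adding a row and expanding the logarithm gives
$$0\le\mathcal D_{j+1}-\mathcal D_j\le C\beta^2\,\mathbb E\langle|R|\rangle^{(j)}.$$
By Jensen's inequality,
$$
\frac N4\,\mathbb E\langle R^2\rangle^{(j)}\le2\mathcal D_j+\ln\frac{\mathbb E\big[(Z^{(j)})^2\langle e^{NR^2/4}\rangle^{(j)}\big]}{(\mathbb EZ^{(j)})^2}\le2\mathcal D_P+\ln\mathbb E_{\rm unif}\,e^{NR^2/4+CN\beta^2|R|}.
$$
The last logarithm is at most $C(1+N\beta^4)$. Hence $\mathcal D_P\le C\beta^2\sqrt N\,(1+N\beta^4+\mathcal D_P)^{1/2}$, and so $\mathcal D_P=O(\ln^2N)$.

The entropy inequality $Q(A)\le(\mathcal D_P+\ln2)/\ln(1/\mathbb P^*(A))$ now gives
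$$
\mathbb P^*(A)\le e^{-N^c}\ \Longrightarrow\ Q(A)\to0.\tag{D1}
$$

### 3. Upper bound

For standard Gaussians $g,g'$ with correlation $\omega$,
$$
\int\mathbb E[\Theta(x+g)-\Theta(x)]^2dx=\sqrt{\frac2\pi},\qquad \int\operatorname{Cov}\big(\Theta(x+g),\Theta(x+g')\big)\,dx=\frac{1-\sqrt{1-\omega}}{\sqrt\pi}.\tag{D2}
$$
Both identities follow from $\int[\Theta(x+g)-\Theta(x+g')]^2dx=|g-g'|$.

Under $\mathbb P^*$, the $h^\mu$ are independent with density $(1+O(\beta))\varphi$. Let $f$ be bounded with Gaussian tails, uniformly in $N$. Bernstein's inequality and (D1) give, w.h.p. under $Q$,
$$
\sum_\mu f(h^\mu/\sigma)=P\sigma\Big(\varphi(0)\int f+o(1)\Big).\tag{D3}
$$
By (D2) and (D3), $\mathcal E_d\sim\beta^2P\sigma/\pi\sim4\sqrt{2d}\,\lambda^2\ln N$, while the sum of the conditional variances is asymptotic to $\mathcal E_d/\sqrt2$. Together with Lemma 6, this shows that w.h.p.
$$
\sum_\mu m_1(h^\mu)\sim-2\sqrt{2d}\,\lambda^2\ln N,\qquad \sum_\mu\operatorname{Var}_g\Delta(h^\mu,g)\sim4\sqrt d\,\lambda^2\ln N.\tag{D4}
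$$

We use Kolmogorov's exponential bounds [18]. A sum of independent centred variables, each bounded by $\epsilon$ and with total variance $V$, exceeds $x$ with probability $\exp[-(1+o(1))x^2/2V]$, provided that $x^2/V\to\infty$ and $\epsilon x/V\to0$.

Put $\theta_d=\lambda^2\sqrt d$. For $h$ satisfying (D4), these bounds give
$$Q_{v_D}(W_D\ge1\mid h)=N^{-\theta_d+o(1)}.$$
Apply (A6) with $k$ arbitrarily large, and then Markov's inequality. W.h.p. at most $N^{d-\theta_d+o(1)}$ sets $D$ have $W_D\ge1$. This proves Theorem 2(i) and the upper bound in (ii).

### 4. Lower bound

Under $\mathbb P^*$ and given $h$, the columns can be written as $x_i=h/\sqrt N+g_i-\bar g$. Here the $g_i$ are independent standard Gaussian vectors and $\bar g$ is their average. Outside probability $e^{-N^c}$, we have $2d\|\bar g\|_\infty/\sqrt N\le N^{-0.9}$. Since $U$ is nondecreasing, on this event
$$
\ln W_D\ge Y_D:=\sum_\mu\Big[U\Big(\rho h^\mu-N^{-0.9}-\frac2{\sqrt N}\sum_{i\in D}g_i^\mu\Big)-U(h^\mu)\Big].
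$$

By (D3), the conditional mean of $Y_D$ differs from $\sum_\mu m_1(h^\mu)$ by $O(\beta N^{0.1})=o(1)$. Its conditional variance is also as in (D4). By (D2), if $|D\cap D'|=j$, the conditional correlation of $Y_D$ and $Y_{D'}$ tends to $r_j=1-\sqrt{1-j/d}$. These statements hold on a set of vectors $h$ whose $Q$-probability tends to one. Fix such an $h$.

Kolmogorov's bounds, applied to $Y_D$ and to $Y_D+Y_{D'}$, give
$$
\mathbb P^*(Y_D>0\mid h)=N^{-\theta_d+o(1)},\qquad \mathbb P^*(Y_D>0,\ Y_{D'}>0\mid h)\le N^{-2\theta_d/(1+r_j)+o(1)}.
$$

Choose $\varepsilon>0$ with $\theta_d<(1-\varepsilon)d$. Form $\lfloor N^\varepsilon\rfloor$ disjoint blocks of $\lfloor N^{1-\varepsilon}\rfloor$ indices. Let $\mathcal N$ count the sets $D$ in one block with $Y_D>0$. Its conditional mean is $N^{(1-\varepsilon)d-\theta_d+o(1)}$. Since $2r_j/(1+r_j)\le r_j(2-r_j)=j/d$,
$$
\frac{\mathbb E\mathcal N^2}{(\mathbb E\mathcal N)^2}\le\sum_{j=0}^dN^{-(1-\varepsilon)j+\theta_dj/d+o(1)}=N^{o(1)}.
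$$

By the Paley–Zygmund inequality, each block has $\mathcal N\ge\mathbb E\mathcal N/2$ with probability $N^{-o(1)}$. The blocks are independent given $h$, so they all fail with probability at most $e^{-N^{\varepsilon/2}}$.

By (D1), w.h.p. under $Q$ at least $N^{(1-\varepsilon)d-\theta_d-o(1)}$ sets $D$ have $W_D>1$. Letting $\varepsilon\to0$ completes the proof of Theorem 2. ∎
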